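\documentclass[journal,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\iX}{\mathcal X}
\newcommand{\iY}{\mathcal Y}
\newcommand{\iZ}{\mathcal Z}
\newcommand{\iP}{\mathcal P}
\newcommand{\iK}{\mathcal K}
\newcommand{\iT}{\mathcal T}
\newcommand{\vu}{\mathbf u}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\newcommand{\vU}{\mathbf U}
\newcommand{\vX}{\mathbf X}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\DD}{D}

\title{Universal Error Exponents for Codebooks of Different Word-Lengths:
A Short Proof via Pairwise Packing}
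\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the coding theorem of Farkas and K\'oi for a library
of codebooks with different word-lengths. By that theorem, every codebook
attains its own random coding exponent, and erasure is detected at unsupported
rates, although the channel and the codeword boundaries are unknown to the
receiver. The proof uses a packing lemma about pairs of codewords and one first
moment bound, which yields both assertions. Subtypes, second order types and the
case analysis of overlap patterns are not needed.
\end{abstract}

\section{Introduction}

Csisz\'ar \cite{Csiszar} proved that subexponentially many constant composition
codebooks of a common word-length can share a discrete memoryless channel (DMC)
with no loss in the random coding exponent of any of them, even if the receiver
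is not told which one is in use. Farkas and K\'oi \cite{FK} extended this to
codebooks of different word-lengths, whose codewords are sent one after the
other, and added an erasure detection property. In their model the receiver has
to locate the codewords, too. The subject of the present paper is a simpler
proof of their main theorem, in full generality.

The difficulty is that a codeword tested at a wrong position can overlap several
transmitted codewords, some of which may be shifted copies of itself. In
\cite{FK} this is handled by a packing lemma for whole arrays of overlapping
codewords. Its proof uses subtypes, Jensen--Shannon divergences, a preliminary
restriction to $\gamma$-independent sequences and second order types, and it
distinguishes eight subcases. (We refer throughout to the arXiv version of
\cite{FK}, and are not aware of a proof by another method.) Codeword repetitions
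are an obstacle also in the later work of Csisz\'ar, Farkas and K\'oi \cite{CFK}
on asynchronous multiple access channels, where they are treated by subtypes
and induction.

Our proof rests on two observations. First, if the overlap of two words is
measured by a maximized likelihood ratio, then a shifted copy of a random word
behaves like an independent word: in both cases the expectation is polynomially
bounded, by the same calculation. Second, it suffices to pack \emph{pairs} of
codewords, provided that the packing inequality holds for each codeword and not
just on the average. Indeed, once the library and the tested codeword are fixed,
the transmissions it overlaps are independent, so their contributions multiply.
It follows that the total decoding score of all false candidates has
subexponential expectation. Both parts of the theorem are then obtained from
Markov's inequality.

The model, the theorem and, up to the form of the threshold, the decoder are
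those of \cite{FK}. The tools are classical. Maximum mutual information decoding
and channel independent packing lemmas are treated in Csisz\'ar and K\"orner
\cite{CK}, and discarding the worse half of a codebook is the usual expurgation,
see Gallager \cite{Gallager}. The polynomial bound on the total mass of a
maximized likelihood is familiar from universal source coding, see Shtarkov
\cite{Shtarkov}. For the related idea of merging a small family of decoding
metrics see Feder and Lapidoth \cite{FL}, and Elkayam and Feder \cite{EF}, who
also apply Markov's inequality to the merged metric. Our contribution is the way
these tools are applied to overlapping codewords. No result is assumed beyond
the elementary facts about types listed in the next section.

\section{Notation}\label{sec:notation}

The alphabets $\iX$ and $\iY$ are finite, logarithms are binary,
$[M]=\{1,\dots,M\}$ and $|t|^+=\max(t,0)$. We write $P_{\vx}$ for the type of
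$\vx$, $\iP^l(\iX)$ for the set of types of sequences in $\iX^l$, and $\iT^l_P$
for the set of those of type $P$. Information measures under a joint
distribution $V$ are written as $\I_V(X\wedge Y)$ and $\HH_V(Y|X)$, and their
empirical versions as $\I(\vx\wedge\vy)$ and $\HH(\vy|\vx)$. The mutual
information of a channel $W$ with input distribution $P$ is $I(P,W)$. All
codewords will have length at most $n$, and every polynomial factor coming from
types will be bounded by
\[
p_n\triangleq(n+1)^{|\iX|(|\iX|+|\iY|)}.
\]

We need the following standard facts \cite[Ch.~2]{CK}:
\begin{align}
&|\iP^l(\iX\times\iY)|\le(l+1)^{|\iX||\iY|},\label{fact1}\\
&\frac1{|\iT^l_P|}\le(l+1)^{|\iX|}2^{-l\HH(P)}
 =(l+1)^{|\iX|}\prod_{t=1}^lP(u_t)\qquad\text{if }\vu\in\iT^l_P,\label{fact2}\\
&\prod_{t=1}^lW(y_t|x_t)=2^{-l\left(\DD(V^{Y|X}\|W|P_{\vx})+\HH_V(Y|X)\right)}
 \qquad\text{if $(\vx,\vy)$ has joint type $V$}.\label{fact3}
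\end{align}

For a finite set $\iZ$, let $\iK(\iZ)$ consist of the stochastic matrices
$K:\iZ\to\iX$ obtained by normalizing the rows of a matrix with entries in
$\{0,\dots,n\}$, a zero row being replaced by the uniform distribution. Thus
$|\iK(\iZ)|\le(n+1)^{|\iX||\iZ|}$. Let $\vu\in\iX^r$ and $\vz\in\iZ^r$ with
$r\le n$. By (\ref{fact3}), the product $\prod_tK(u_t|z_t)$ is maximized over
all stochastic matrices by the conditional type of $\vu$ given $\vz$, which
belongs to $\iK(\iZ)$. Hence
\begin{equation}\label{ml}
2^{-r\HH(\vu|\vz)}=\max_K\prod_{t=1}^rK(u_t|z_t)
\le\sum_{K\in\iK(\iZ)}\prod_{t=1}^rK(u_t|z_t).
\end{equation}

\section{Overlaps}\label{sec:overlaps}

\begin{Def}\label{def:overlap}
Let $\vu\in\iT^l_P$ and $\vx\in\iX^{l'}$, let $\delta$ be an integer, and put
$J=\{t\in[l]:t+\delta\in[l']\}$. The \emph{overlap weight} of $\vu$ and $\vx$ at
shift $\delta$ is
\begin{equation}\label{lambda}
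\Lambda_\delta(\vu,\vx)\triangleq\max_K\prod_{t\in J}\frac{K(u_t|x_{t+\delta})}{P(u_t)},
\end{equation}
where $K$ ranges over all stochastic matrices $\iX\to\iX$, and an empty product
equals $1$.
\end{Def}

\begin{Lem}\label{lem:overlap}
Let $l\le n$ and let $\vU$ be uniformly distributed on $\iT^l_P$. Then
$\E\Lambda_\delta(\vU,\vx)\le p_n$ for every fixed word $\vx$ and every
$\delta$, and $\E\Lambda_\delta(\vU,\vU)\le p_n$ for every $\delta\ne0$.
\end{Lem}

\begin{IEEEproof}
By (\ref{fact2}) and (\ref{ml}), either expectation is at most
\[
(n+1)^{|\iX|}\sum_{K\in\iK(\iX)}\;\sum_{\vu\in\iX^l}\;
\prod_{t\in J}K(u_t|x_{t+\delta})\prod_{t\in[l]\setminus J}P(u_t),
\]
with $\vx=\vu$ in the second case. The sum over $\vu$ equals $1$. For fixed
$\vx$ this is clear. For $\vx=\vu$, sum over $u_1,u_2,\dots,u_l$ in this order
if $\delta>0$, and in the reverse order if $\delta<0$. When the turn of $u_t$
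comes, it occurs only in the $t$'th factor, which sums to $1$. Finally,
$(n+1)^{|\iX|}|\iK(\iX)|\le p_n$.
\end{IEEEproof}

\section{The model}\label{sec:model}

We recall the setting of \cite{FK}.

\begin{Def}\label{def:library}
Let $D\in(0,1]$ and positive integers $n,M$ be given and, for each $i\in[M]$, an
integer length $l^i$ with $Dn\le l^i\le n$, a type $P^i\in\iP^{l^i}(\iX)$ and a
rate $R^i\ge0$. A \emph{codebook library} with these parameters is a family of
codewords $\vx^i_a\in\iT^{l^i}_{P^i}$, $i\in[M]$, $a\in[N^i]$, where
$N^i=\lfloor2^{l^iR^i}\rfloor$. Those with upper index $i$ form the $i$'th
codebook.
\end{Def}

Codewords are identified by their indices, and need not be distinct as
sequences. All parameters but $D$ may depend on $n$.

A \emph{codebook schedule} is an arbitrary sequence $\mathbf h=(h_1,h_2,\dots)$
of elements of $[M]$. Given the schedule, the messages $B_1,B_2,\dots$ are
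independent and $B_j$ is uniform on $[N^{h_j}]$. The codeword $\vx^{h_j}_{B_j}$
is sent over a DMC $W:\iX\to\iY$ in the time interval
\[
\{s_j,\dots,s_j+l^{h_j}-1\},\qquad s_j=1+\sum_{m<j}l^{h_m},
\]
which we call the $j$'th \emph{slot}. The channel outputs are $Y_1,Y_2,\dots$.

A \emph{decoder} knows the library, but neither $\mathbf h$ nor $W$. It maps the
channel output sequence to a sequence $O_1,O_2,\dots$, each term of which is a
pair of indices $(i,a)$, the space symbol ``$-$'', or ``erasure''. The $j$'th
message is decoded correctly if $O_{s_j}=(h_j,B_j)$ and $O_t$ is the space symbol
in the rest of the $j$'th slot. The \emph{decoding error probability}
$Err^{\mathbf h}_j$ is the probability that this fails. The \emph{erasure
detection failure probability} $Edf^{\mathbf h}_j$ is the probability that $O_t$
differs from ``erasure'' for some $t$ in the $j$'th slot. Both are averages over
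the messages and the channel noise.

\section{Main theorem}\label{sec:main}

The random coding exponent function is
\begin{equation}\label{er}
\mathcal E_r(R,P,W)\triangleq\min_{V:\,V^X=P}
\Big(\DD(V^{Y|X}\|W|P)+|\I_V(X\wedge Y)-R|^+\Big),
\end{equation}
where $V$ denotes a distribution on $\iX\times\iY$.

\begin{Thm}[Farkas and K\'oi {\cite[Theorem 1]{FK}}]\label{thm:main}
Suppose that parameters as in Definition \ref{def:library} are given for every
$n$, where $D$ is fixed and $\frac1n\log M\to0$. There are numbers $\nu_n$,
depending only on $n,M,D,|\iX|,|\iY|$ and satisfying $\frac1n\log\nu_n\to0$, and
for every $n$ there are a library with these parameters and a decoder, such that
the following holds for every DMC $W$, every schedule $\mathbf h$ and every $j$.
\begin{enumerate}[(i)]
\item $Err^{\mathbf h}_j\le\nu_n\,2^{-l^{h_j}\mathcal E_r(R^{h_j},P^{h_j},W)}$.
\item If $R^{h_j}\ge I(P^{h_j},W)$, then $Edf^{\mathbf h}_j\le\frac1n\log\nu_n$.
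\end{enumerate}
\end{Thm}

The library is supplied by the following packing lemma, in which neither the
channel nor the schedule appears. Put $\kappa_n\triangleq8nM^2p_n$.

\begin{Lem}\label{lem:packing}
There is a library with the given parameters such that, for all $i,k\in[M]$,
$a\in[N^i]$ and $|\delta|<n$,
\begin{equation}\label{packing}
\frac1{N^k}\sideset{}{'}\sum_{b\in[N^k]}\Lambda_\delta(\vx^i_a,\vx^k_b)\le\kappa_n.
\end{equation}
The prime means that the term with $(k,b,\delta)=(i,a,0)$, if present, is left
out.
\end{Lem}

\begin{IEEEproof}
For each $i$ draw $2N^i$ words $\vX^i_a$ uniformly from $\iT^{l^i}_{P^i}$, all
draws being independent, and set
\[
Z^i_a=\sum_{k\in[M]}\sum_{|\delta|<n}\frac1{N^k}
\sideset{}{'}\sum_{b\in[2N^k]}\Lambda_\delta(\vX^i_a,\vX^k_b).
\]
Each $\Lambda_\delta$ here is evaluated either at two independent words, or at
the same word twice with $\delta\ne0$. Lemma \ref{lem:overlap} therefore gives
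$\E Z^i_a\le4nMp_n$, so some realization satisfies
\[
\sum_{i\in[M]}\frac1{2N^i}\sum_{a\in[2N^i]}Z^i_a\le4nM^2p_n=\frac{\kappa_n}2.
\]
In this realization, for each $i$ at least $N^i$ indices $a$ have
$Z^i_a\le\kappa_n$. Keep $N^i$ of them, delete the others and renumber. As all
terms are nonnegative, (\ref{packing}) follows.
\end{IEEEproof}

Fix such a library. We next describe the decoder. A \emph{candidate} is a triple
$c=(k,a,d)$ with $k\in[M]$, $a\in[N^k]$ and $d\ge1$. Its \emph{window} is
$\{d,\dots,d+l^k-1\}$, and its \emph{score} is
\begin{equation}\label{score}
S(c)\triangleq2^{\,l^k\left(\I(\vx^k_a\wedge Y_d\dots Y_{d+l^k-1})-R^k\right)}.
\end{equation}
A candidate is \emph{accepted} if its score is strictly larger than a threshold
$\tau_n$, to be chosen below, and than the score of every other candidate whose
window meets its own. The windows of accepted candidates are clearly disjoint.
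For each accepted $(k,a,d)$ the decoder outputs $(k,a)$ at time $d$ and spaces
in the rest of the window. At all other times it outputs ``erasure''. This is
the decoding rule of \cite{FK}, with its two stages merged.

Given a schedule, let $c_m=(h_m,B_m,s_m)$ be the true candidate of the $m$'th
slot. Let $T_j$ be the sum of the scores of all candidates $c\ne c_j$ whose
window meets the $j$'th slot, and put
$\mu_n\triangleq2nMp_n\kappa_n^{2+1/D}$. In the next lemma the channel is
allowed to change from slot to slot, as this is needed for part (i).

\begin{Lem}\label{lem:moment}
Suppose that, for each $m$, the channel in the $m$'th slot is an arbitrary DMC
$W_m:\iX\to\iY$. Then $\E T_j\le\mu_n$ for every schedule and every $j$.
\end{Lem}

\begin{IEEEproof}
Fix a candidate $c=(k,a,d)$ whose window meets the $j$'th slot, and write
$\vu=\vx^k_a$, $l=l^k$, $P=P^k$. Let $G$ be the set of indices of the slots met
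by this window. All of these slots but the first and the last lie inside the
window, so $|G|\le2+1/D$. For $m\in G$ put $\delta_m=d-s_m$; then
$|\delta_m|<n$.

Since $\I(\vu\wedge\vy)=\HH(P)-\HH(\vu|\vy)$ and
$2^{-l\HH(P)}=\prod_tP(u_t)$, inequality (\ref{ml}) gives
\begin{equation}\label{step1}
S(c)\le2^{-lR^k}\sum_{Q\in\iK(\iY)}\prod_{t=1}^l\frac{Q(u_t|Y_{d+t-1})}{P(u_t)}.
\end{equation}
Fix $Q$ and condition on the messages. The outputs are then independent. If time
$d+t-1$ lies in the $m$'th slot, the input at that time is the
$(t+\delta_m)$'th letter of $\vx^{h_m}_{B_m}$, say $x$, and
$Q(u_t|Y_{d+t-1})$ has expectation
\[
K_m(u_t|x)\triangleq\sum_{y\in\iY}W_m(y|x)Q(u_t|y).
\]
This $K_m$ is a stochastic matrix $\iX\to\iX$. So, by (\ref{lambda}), the
factors in (\ref{step1}) that belong to the $m$'th slot contribute at most
$\Lambda_{\delta_m}(\vu,\vx^{h_m}_{B_m})$. As $|\iK(\iY)|\le p_n$ and
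$2^{-lR^k}\le1/N^k$, we obtain
\begin{equation}\label{step2}
\E\big[S(c)\,\big|\,B_1,B_2,\dots\big]\le\frac{p_n}{N^k}
\prod_{m\in G}\Lambda_{\delta_m}(\vu,\vx^{h_m}_{B_m}).
\end{equation}
For $m\ne j$ we always have $c\ne c_m$, because the window of $c_m$ misses the
$j$'th slot. Thus $\one\{c\ne c_j\}=\prod_{m\in G}\one\{c\ne c_m\}$, and the
independence of the messages yields
\begin{equation}\label{step3}
\E\big[\one\{c\ne c_j\}S(c)\big]\le\frac{p_n}{N^k}\prod_{m\in G}
\E\Big[\one\{c\ne c_m\}\Lambda_{\delta_m}(\vu,\vx^{h_m}_{B_m})\Big]
\le\frac{p_n}{N^k}\,\kappa_n^{2+1/D}.
\end{equation}
The last step is (\ref{packing}), since $c=c_m$ means
$(h_m,B_m,\delta_m)=(k,a,0)$, which is exactly the term left out there. It
remains to sum (\ref{step3}) over the $N^k$ values of $a$ and the at most $2nM$
possible pairs $(k,d)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Let $\omega_n$ be the largest difference $\I_V(X\wedge Y)-\I_{V'}(X\wedge Y)$
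for distributions $V,V'$ on $\iX\times\iY$ that differ by at most $n^{-1/4}$ in
each entry. Mutual information is uniformly continuous, hence $\omega_n\to0$.
Choose
\[
\tau_n=n\mu_n2^{n\omega_n},\qquad
\varepsilon_n=\frac1n+\frac{|\iX||\iY|}{D\sqrt n},\qquad
\nu_n=2p_n\tau_n2^{n\varepsilon_n}.
\]
Then $\varepsilon_n\le\frac1n\log\nu_n$ and $\frac1n\log\nu_n\to0$.

Fix $W$, $\mathbf h$ and $j$, and denote the length, type and rate of codebook
$h_j$ by $l$, $P$ and $R$. Let $\hat V$ be the joint type of the inputs and
outputs in the $j$'th slot, so that
$S(c_j)=2^{l(\I_{\hat V}(X\wedge Y)-R)}$.

\emph{Proof of part (i):}
Outside the event $F=\{S(c_j)\le T_j+\tau_n\}$ the candidate $c_j$ is accepted,
and the $j$'th message is decoded correctly. Take a joint type
$V\in\iP^l(\iX\times\iY)$ with $V^X=P$, and abbreviate
$\Delta_V=\DD(V^{Y|X}\|W|P)$ and $I_V=\I_V(X\wedge Y)$. Let $\Pr_V$ denote
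probability when $W$ is replaced by $V^{Y|X}$ in the $j$'th slot only (rows with
$P(x)=0$ are never used, and may be arbitrary). By (\ref{fact3}), on the event
$\{\hat V=V\}$ the likelihood of the outputs of that slot under $W$ is
$2^{-l\Delta_V}$ times their likelihood under $V^{Y|X}$. Therefore
\begin{align}
\Pr(F,\hat V=V)&=2^{-l\Delta_V}\,{\Pr}_V(F,\hat V=V)\notag\\
&\le2^{-l\Delta_V}\,{\Pr}_V\big(T_j+\tau_n\ge2^{l(I_V-R)}\big)\notag\\
&\le2^{-l\Delta_V}\min\big\{1,(\mu_n+\tau_n)2^{-l(I_V-R)}\big\}\notag\\
&\le(\mu_n+\tau_n)\,2^{-l(\Delta_V+|I_V-R|^+)},\notag
\end{align}
where the third line uses Markov's inequality and Lemma \ref{lem:moment}.
Summing over $V$, we get from (\ref{fact1}) and (\ref{er}) that
\begin{equation}\label{errbound}
Err^{\mathbf h}_j\le p_n(\mu_n+\tau_n)\,2^{-l\mathcal E_r(R,P,W)}.
\end{equation}
Since $\mu_n\le\tau_n$, this proves (i).

\emph{Proof of part (ii):}
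If some decoder output in the $j$'th slot is not ``erasure'', then the window of
an accepted candidate meets that slot. Hence $T_j>\tau_n$ or $S(c_j)>\tau_n$. By
Markov's inequality and Lemma \ref{lem:moment}, the first event has probability
at most $\mu_n/\tau_n\le1/n$.

As for the second, $l\hat V(x,y)$ is binomial with parameters $lP(x)$ and
$W(y|x)$. So $\hat V(x,y)$ has mean $P(x)W(y|x)$ and variance at most
$1/l\le1/(Dn)$. By Chebyshev's inequality, all entries of $\hat V$ are within
$n^{-1/4}$ of their means, except with probability at most
$|\iX||\iY|/(D\sqrt n)$. When they are, $R\ge I(P,W)$ implies
$S(c_j)\le2^{l\omega_n}\le\tau_n$. Altogether,
$Edf^{\mathbf h}_j\le\varepsilon_n\le\frac1n\log\nu_n$.
\end{IEEEproof}

\begin{Rem}
The expurgation in Lemma \ref{lem:packing} is what permits the multiplication in
(\ref{step3}); the product could not be averaged over the random library
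instead. For example, let $P$ be uniform on two letters, let $4$ divide $l$, and
test a codeword $\vU$ halfway between two consecutive transmissions of itself.
The two halves of $\vU$ coincide with probability $2^{-l/2}$, up to a polynomial
factor, and then $\Lambda_{l/2}(\vU,\vU)\Lambda_{-l/2}(\vU,\vU)=2^l$. So this
product has exponentially large expectation, although neither factor has. In
\cite{FK} such words are excluded by $\gamma$-independence. Here no separate
condition is needed for them.
\end{Rem}

\section{Discussion}

The theorem of \cite{FK} has been derived from the single property
(\ref{packing}) of the library. The corollary in \cite{FK} for a sender who
knows the channel uses only the statement of part (i), so the simplification
extends to it. The proof also gives the following.

\begin{enumerate}
\item If erasure detection is not required, one may take $\tau_n=0$. Then
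(\ref{errbound}) is a bound valid for every $n$, whose factor $p_n\mu_n$ is
polynomial in $n$ and $M$.

\item The channels outside the $j$'th slot enter only through Lemma
\ref{lem:moment}. Theorem \ref{thm:main} thus remains true if the DMC changes
arbitrarily from slot to slot, in a way not depending on the messages or the
noise. The bounds for the $j$'th message then refer to the channel of its own
slot.

\item It is noted in \cite{FK} that the bounds can be made to hold conditionally
on each value of $B_j$. To see this here, add to $Z^i_a$ the same sum with the
arguments of $\Lambda_\delta$ interchanged. With $\kappa_n$ doubled,
(\ref{packing}) then holds for both orders of the arguments. Given $B_j=b$, bound
the factors $m\ne j$ in (\ref{step3}) as before, and bound the average over $a$
of the factor $m=j$ by the interchanged inequality. This gives
$\E[T_j\,|\,B_j=b]\le\mu_n$, and the rest of the proof is unchanged.
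\end{enumerate}

\begin{thebibliography}{9}

\bibitem{Csiszar}
I.~Csisz\'ar, ``Joint source-channel error exponent,'' \emph{Problems of Control
and Information Theory}, vol.~9, no.~5, pp.~315--328, 1980.

\bibitem{FK}
L.~Farkas and T.~K\'oi, ``Universal random access error exponents for codebooks
of different word-lengths,'' arXiv:1607.01935, 2016. Journal version:
``Universal random access error exponents for codebooks of different
blocklengths,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~4, pp.~2240--2252,
2018.

\bibitem{CFK}
I.~Csisz\'ar, L.~Farkas and T.~K\'oi, ``Error exponents for asynchronous
multiple access channels, controlled asynchronism may outperform synchronism,''
\emph{IEEE Trans. Inf. Theory}, vol.~67, no.~12, pp.~7684--7707, 2021.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for
Discrete Memoryless Systems}, 2nd ed. Cambridge University Press, 2011.

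\bibitem{Gallager}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley,
1968.

\bibitem{Shtarkov}
Yu.~M. Shtarkov, ``Universal sequential coding of single messages,''
\emph{Problems of Information Transmission}, vol.~23, no.~3, pp.~175--186, 1987.

\bibitem{FL}
M.~Feder and A.~Lapidoth, ``Universal decoding for channels with memory,''
\emph{IEEE Trans. Inf. Theory}, vol.~44, no.~5, pp.~1726--1755, 1998.

\bibitem{EF}
N.~Elkayam and M.~Feder, ``Universal decoding via the pairwise error
probability,'' arXiv:2609.27887, 2026.

\end{thebibliography}

\end{document}
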